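\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\quot}{/\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Deconstructing Hopf spaces through their connected covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Castellana, Crespo, and Scherer: a
connected $H$-space whose mod $p$ cohomology is finitely generated as an
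algebra over the Steenrod algebra fibers over an $H$-space with finite mod $p$
cohomology, and the fiber is a $p$-torsion Postnikov piece. The main point is
that this finiteness condition can be detected on connected covers.
\end{abstract}

\maketitle

\section*{Introduction}

Finite $H$-spaces and Eilenberg-Mac Lane spaces are the two classical families
of $H$-spaces with small cohomology, and one may ask how far a cohomological
finiteness condition forces an $H$-space to be assembled from them. For
noetherian mod $p$ cohomology the answer was found by Broto, Crespo, and
Saumell \cite{BC,Cr,BCS}. Castellana, Crespo, and Scherer
\cite[Theorem~7.3]{CCS} then treated the much larger class of $H$-spaces whose
mod $p$ cohomology $H^*(X)$ is finitely generated as an algebra over the
Steenrod algebra $\A_p$. We reprove their theorem, in the following form. By an
\emph{$H$-Postnikov piece} we mean an $H$-space whose homotopy groups vanish in
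high degrees.

\medskip

{\bf Theorem~\ref{main}.}
{\it Let $X$ be a connected $H$-space such that $H^*(X)$ is generated, as an
algebra over $\A_p$, by finitely many classes of degree at most $d$. Then there
is an $H$-fibration
$$
F\longrightarrow X\longrightarrow Y
$$
in which $Y$ is an $H$-space with finite mod $p$ cohomology and $F$ is a
$p$-torsion $H$-Postnikov piece. Each group $\pi_kF$ is a finite direct sum of
cyclic groups $\Z/p^r$ and Pr\"ufer groups $\Z_{p^\infty}$, and it vanishes
unless $1\leq k\leq d$.}

\medskip

We keep the plan of \cite{CCS}. The space $Y$ is the $B\Z/p$-nullification of
$X$, and a theorem of Bousfield leads from $X$ to $Y$ one Eilenberg-Mac Lane
space at a time. There are two things to prove, and we simplify both.

The first is that the number of steps is finite. In \cite[Sections~2--5]{CCS}
this is obtained from the Krull filtration of unstable modules, Segal's
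$\Gamma$-spaces, and McGibbon's theorem on infinite loop spaces \cite{McG}. We
need none of these. Passing from $X$ to $\map_*(B\Z/p,X)$ lowers the degrees of
the generators, and one fibration of Ganea allows us to trade each smash factor
$B\Z/p$ for a suspension.

The second is that each step preserves finite generation. The difficulty is
that generators of a Hopf subalgebra may become decomposable in the ambient
algebra. It is overcome in \cite[Section~6]{CCS} with Andr\'e-Quillen homology,
a method developed further in the sequel \cite{CCS2}. We avoid it by restating
the finiteness condition. Write $X\cov{m}$ for the $m$-connected cover of $X$.

\medskip

{\bf Theorem~\ref{criterion}.}
{\it Let $X$ be a connected $H$-space with $H^*(X)$ of finite type. Then
$H^*(X)$ is finitely generated as an algebra over $\A_p$ if and only if, for
some $m$, the map $X\cov{m}\to X$ is zero in reduced mod $p$ cohomology.}

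\medskip

The second condition visibly passes along any map which is an isomorphism on
the high homotopy groups. We have not found this criterion in the literature.
Its proof needs only an exactness theorem of Smith, which we prove in the
required generality, and an argument with a class of lowest degree.

Several ideas are borrowed. The induction through $\map_*(B\Z/p,X)$ comes from
\cite[Section~2]{CCS}, where it is modelled on Kuhn's reduction \cite{Ku}.
Lemma~\ref{smash} is in the spirit of Bousfield's comparison of a space with
its suspensions \cite[Theorem~9.10]{B}; see \cite[Section~2]{Le} for a stable
version. Proposition~\ref{smith} and the method of its proof are due to Smith
\cite{Sm1,Sm2}. The substantial results we quote, notably Theorems~\ref{lannes}
and~\ref{bousfield}, are also quoted in \cite{CCS}. Nothing proved in
\cite{CCS} or \cite{CCS2} is used.

\section{Lannes' $T$ functor and the degrees of generators}

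We fix a prime $p$, write $B=B\Z/p$, and let $\Z_p$ denote the $p$-adic
integers. Spaces are pointed and are considered up to weak equivalence. An
$H$-space need not be homotopy associative, homotopy commutative, or
$p$-complete. An unstable algebra is called \emph{finitely generated} if it is
so as an algebra over $\A_p$. It is then of finite type, that is, finite
dimensional in each degree. We use two standard facts.

\begin{itemize}
\item[(H1)] In an $H$-fibration of connected $H$-spaces, the fundamental group
of the base acts trivially on the cohomology of the fiber. By the Serre
spectral sequence, if two of the three spaces have cohomology of finite type,
then so does the third.
\item[(H2)] The $p$-completion $\hat X$ of a connected $H$-space $X$ is a
connected $H$-space with the same cohomology, and $\pi_k\hat X$ is naturally an
extension of $\Hom(\Z_{p^\infty},\pi_{k-1}X)$ by $\Ext(\Z_{p^\infty},\pi_kX)$
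\cite[VI.5]{BK}. If $H^*(X)$ is of finite type, each $\pi_k\hat X$ is a
finitely generated $\Z_p$-module, by (H1) and the Hurewicz theorem applied to
the successive connected covers.
\end{itemize}

Lannes' functor $T$ is the left adjoint of $-\otimes H^*(B)$ on unstable
modules. It is exact, and it comes with a natural inclusion $M\to TM$ and a
natural map $\lambda\colon TH^*(X)\to H^*(\map(B,X))$. For $M=H^*(X)$ their
composite is induced by evaluation at the base point. The map $\lambda$ is an
isomorphism when $X$ is a finite product of spaces $K(\Z/p,n)$.

\begin{theorem}\label{lannes}
\leavevmode
\begin{enumerate}
\item \cite[Proposition~3.4.4]{La} If $X$ and $\map(B,X)$ are $p$-complete, and
$H^*(X)$ and $TH^*(X)$ are of finite type, then $\lambda$ is an isomorphism.
\item \cite[Theorem~6.2.1]{Sch} If $M\to TM$ is an isomorphism, then $M$ is
locally finite, that is, each element spans a finite $\A_p$-module.
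\item \cite[Theorem~1.5]{Mi} If $X$ is connected and nilpotent, then
$\map_*(B,X)\to\map_*(B,\hat X)$ is a weak equivalence. \qed
\end{enumerate}
\end{theorem}

The next proposition contains all that we need from this theory.

\begin{proposition}\label{degree}
Let $X$ be a connected $H$-space such that $H^*(X)$ is generated over $\A_p$ by
finitely many classes of degree at most $d$, where $d\geq1$. Let $W_0$ be the
base point component of the $H$-space $W=\map_*(B,X)$.
\begin{enumerate}
\item The algebra $H^*(W_0)$ is generated over $\A_p$ by finitely many classes
of degree at most $d-1$.
\item The set $\pi_0W$ is finite, and $\pi_kW$ is a finitely generated
$\Z_p$-module for $k\geq1$.
\item If $W$ is contractible, then $H^*(X)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{lannes}(3) we may assume that $X$ is $p$-complete. The
multiplication of $X$ gives a splitting $\map(B,X)\simeq X\times W$ and shows
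that every component of this space is equivalent to $X\times W_0$. The latter
is $H\F_p$-local because $X$ is, and it is nilpotent because it is an
$H$-space. So $\map(B,X)$ and $W_0$ are $p$-complete.

The generators define a map from $X$ to a finite product
$K=\prod_iK(\Z/p,n_i)$, with $1\leq n_i\leq d$, which is surjective in
cohomology. Since $T$ is exact, $TH^*(X)$ is a quotient of
$TH^*(K)\cong H^*(\map(B,K))$. It is therefore of finite type, and
Theorem~\ref{lannes}(1) identifies it with $H^*(\map(B,X))$. By the splitting,
this algebra surjects in turn onto $H^*(W)$. Hence
$$
H^*(\map_*(B,K))\longrightarrow H^*(W)
$$
is surjective. As $\map_*(B,K(\Z/p,n))\simeq\prod_{j=0}^{n-1}K(\Z/p,j)$, we
obtain (1) and the finiteness of $\pi_0W$. The rest of (2) follows from (H2).

If $W$ is contractible, then $H^*(X)\to TH^*(X)$ is an isomorphism, so $H^*(X)$
is locally finite. The generators then span a finite $\A_p$-module, which
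generates $H^*(X)$ as an algebra. Its elements are nilpotent, since it is
finite and closed under $p$-th powers. Thus $H^*(X)$ is finite.
\end{proof}

\section{Bousfield's nullification tower}

We recall some basic properties of nullification from \cite{DF}. Let $A$ be a
connected space. We call $X$ \emph{$A$-null} if $\map_*(A,X)$ is contractible;
this depends only on the base point component of $X$. For connected $X$, the
nullification $X\to P_AX$ is the universal map to a connected $A$-null space.
The functor $P_A$ commutes with finite products, so for an $H$-space $X$ this
map is the projection of an $H$-fibration.

A connected space $A'$ is \emph{$A$-acyclic} if $P_AA'$ is contractible. In
that case every $A$-null space is $A'$-null, and $P_AP_{A'}X\simeq P_AX$. The
class of $A$-acyclic spaces is closed under retracts. It contains the
suspensions of $A$ and the infinite symmetric product $SP^\infty A$
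\cite[Section~4.A]{DF}. It also contains the total space of a fibration
whenever it contains the fiber and the base \cite[Theorem~1.H.1]{DF}.

\begin{lemma}\label{smash}
Every $(B\wedge B)$-null space is $\Sigma B$-null.
\end{lemma}

\begin{proof}
We show that $\Sigma B$ is $(B\wedge B)$-acyclic. For a connected space $Z$,
the homotopy fiber of the evaluation $\Sigma\Omega Z\to Z$ is the join
$\Omega Z*\Omega Z$ \cite{Ga}. Taking $Z=K(\Z/p,2)$ gives a fibration
$$
\Sigma(B\wedge B)\longrightarrow\Sigma B\longrightarrow K(\Z/p,2).
$$
Its fiber is $(B\wedge B)$-acyclic. So is its base: since
$H_2(B\wedge B;\Z)=\Z/p$, the Dold-Thom theorem exhibits $K(\Z/p,2)$ as a
retract of $SP^\infty(B\wedge B)$.
\end{proof}

\begin{proposition}\label{null}
Let $X$ be a connected $H$-space such that $H^*(X)$ is generated over $\A_p$ by
finitely many classes of degree at most $d$. Then $X$ is $\Sigma^dB$-null.
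\end{proposition}

\begin{proof}
We use induction on $d$. If $d=0$, then $\hat X$ is contractible and
Theorem~\ref{lannes}(3) applies. If $d\geq1$, then $\map_*(B,X)$ is
$\Sigma^{d-1}B$-null by Proposition~\ref{degree}(1) and the induction
hypothesis. By adjunction, $\Omega^{d-1}X$ is $(B\wedge B)$-null. It is then
$\Sigma B$-null by Lemma~\ref{smash}, which means that $X$ is $\Sigma^dB$-null.
\end{proof}

Thus $X$ is joined to $P_BX$ by the finite tower of the spaces
$P_{\Sigma^nB}X$, $0\leq n\leq d$. Bousfield has described its layers.

\begin{theorem}\cite[Theorem~7.2]{B}\label{bousfield}
For $n\geq1$ and a connected $\Sigma^nB$-null $H$-space $X$, the homotopy fiber
of $X\to P_{\Sigma^{n-1}B}X$ is of the form $K(G,n)$, with $G$ an abelian
$p$-torsion group. \qed
\end{theorem}

\section{Killing the bottom homotopy group}\label{killing}

In this section we study one step of the tower of connected covers. Our Hopf
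algebras are connected and graded over $\F_p$. Their product is associative and
commutative, but their coproduct $\Delta$ need not be coassociative. For a Hopf
subalgebra $L\subset R$, we write $L^+$ for its part of positive degree and
$R\quot L$ for the Hopf algebra $R/L^+R$. The following lemma goes back to
Milnor and Moore \cite{MM}; the proof shows that coassociativity plays no role.

\begin{lemma}\label{hopf}
Let $L\subset R$ be a Hopf subalgebra. Then $R$ is a free $L$-module on a basis
containing $1$, and every primitive element of $R$ which lies in $L^+R$ belongs
to $L$.
\end{lemma}

\begin{proof}
Let $q\colon R\to R\quot L$ be the projection, and lift a homogeneous basis of
$R\quot L$ to elements $c_j\in R$, with $c_0=1$. They generate $R$ as an
$L$-module. The map $\rho=(1\otimes q)\Delta$ satisfies
$\rho(ax)=(a\otimes1)\rho(x)$ for $a\in L$. Moreover $\rho(c_j)$ is
$1\otimes q(c_j)$ plus terms whose second factor has lower degree.

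Let $x=\sum a_jc_j$ with $a_j\in L$ not all zero, and let $t$ be the largest
degree of a $c_j$ with $a_j\neq0$. The component of $\rho(x)$ in
$R\otimes(R\quot L)^t$ is $\sum_{|c_j|=t}a_j\otimes q(c_j)\neq0$. This proves
freeness. If $x$ is primitive and $q(x)=0$, then $\rho(x)=x\otimes1$, so $t=0$
and $x\in L$.
\end{proof}

We also use the structure of primitively generated Hopf algebras
\cite[Theorem~6.11]{MM}:

\begin{itemize}
\item[(P)] If $R$ is generated as an algebra by a vector space $V$ of primitive
elements which is closed under $p$-th powers, then $V$ contains all the
primitive elements, and $R$ is the restricted enveloping algebra of $V$.
\end{itemize}

For the rest of the section, let $n\geq1$ and let $E$ be an $(n-1)$-connected
$H$-space such that $H^*(E)$ is of finite type and $\pi=\pi_nE$ is a finitely
generated $\Z_p$-module. Consider the $H$-fibration
$$
E\cov{n}\xrightarrow{\ i\ }E\xrightarrow{\ f\ }K=K(\pi,n),
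$$
and let $I\subset H^*(E)$ be the image of $f^*$.

We recall the computations of Serre and Cartan \cite{Se,Ca}. The fundamental
classes of the cyclic summands of $\pi$ and their higher Bocksteins generate a
finitely generated $\A_p$-module $M$ of primitive elements, and $M$ generates
$H^*(K)$ as an algebra. In degrees greater than $1$, the following operations
are injective on $M$, as they permute admissible basis elements: the square
when $p=2$; and, when $p$ is odd, the $p$-th power in even degrees and
$\beta\PP^k$ in degree $2k+1$.

The next result is Smith's, see \cite[Proposition~5.5]{Sm1} and
\cite[Chapter~II]{Sm2}. We include the proof since we allow $n=1$ and $p$-adic
homotopy groups.

\begin{proposition}\label{smith}
The kernel of $i^*$ is the ideal $I^+H^*(E)$.
\end{proposition}

\begin{proof}
Put $C=H^*(E)\quot I$. The Eilenberg-Moore spectral sequence
$$
E_2=\Tor_{H^*(K)}(H^*(E),\F_p)\Longrightarrow H^*(E\cov{n})
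$$
is a second quadrant spectral sequence of algebras. It converges also for
$n=1$, by (H1) and \cite{Dw}. Its column $0$ is $C$, and the edge homomorphism
is induced by $i^*$. So we must show that no differential hits $C$. Note that
the columns $0$ and $-1$ consist of permanent cycles.

Let $N=M\cap\ker f^*$, and let $J\subset H^*(K)$ be the subalgebra generated by
$N$. By (P), the map $H^*(K)\quot J\to I$ is injective on primitive elements,
so it is an isomorphism. By Lemma~\ref{hopf}, $H^*(E)$ is free over $I$ and
$H^*(K)$ is free over $J$. Change of rings gives an isomorphism of algebras
$$
E_2\cong C\otimes\Tor_J(\F_p,\F_p).
$$
Since $f^*$ is injective in degree $n$, the module $N$ lies in degrees greater
than $1$. By (P) and the injectivity of $p$-th powers, $J$ is the free graded
commutative algebra on a basis of any complement of the $p$-th powers in $N$.
If $p=2$, then $J$ is polynomial, $E_2$ is generated by the columns $0$ and
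$-1$, and we are done.

Let $p$ be odd. Choose a basis $\{x_a\}$ of the odd degree part of $N$, with
$|x_a|=2k_a+1$, and put $y_a=\beta\PP^{k_a}x_a\in N$. The $y_a$ are linearly
independent, and their degrees $2pk_a+2$ are prime to $p$. We may therefore
complete them by classes $z_b$ to a set of polynomial generators of $J$. Then
$$
E_2\cong C\otimes\bigotimes_b\Lambda(sz_b)\otimes
\bigotimes_a\bigl(\Gamma(sx_a)\otimes\Lambda(sy_a)\bigr),
$$
where $sx_a$, $sy_a$, $sz_b$ lie in column $-1$, and $\Gamma(sx_a)$ is the
divided power algebra with basis $\gamma_j(sx_a)=[x_a|\cdots|x_a]$, $j\geq0$.

As $f^*x_a=0$, the class $x_a$ extends to a map from the fibration $f$ to the
path fibration over $K(\Z/p,2k_a+1)$. In the spectral sequence of the latter,
the divided powers of the suspended fundamental class $s\iota$ survive to
$E_{p-1}$, and $d_{p-1}\gamma_j(s\iota)$ is a nonzero multiple of
$\gamma_{j-p}(s\iota)\,s(\beta\PP^{k_a}\iota)$ for $j\geq p$. This is the
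classical differential which accounts for the vanishing of the cohomology
suspension of $\beta\PP^{k_a}\iota$ \cite[Chapter~II, Sections~4--5]{Sm2}. By
naturality, in our spectral sequence $E_2=E_{p-1}$ and, up to units,
$$
d_{p-1}\gamma_j(sx_a)=\gamma_{j-p}(sx_a)\,sy_a\qquad(j\geq p).
$$
Consequently
$$
E_p\cong C\otimes\bigotimes_b\Lambda(sz_b)\otimes
\bigotimes_a\F_p[sx_a]/(sx_a)^p.
$$
This algebra is generated by the columns $0$ and $-1$, so there are no further
differentials, and $C$ survives.
\end{proof}

We can now lift finite generation from $E\cov{n}$ to $E$, for any Hopf
subalgebra.

\begin{proposition}\label{lift}
Let $L\subset H^*(E)$ be a Hopf subalgebra closed under the action of $\A_p$.
If $i^*(L)$ is finitely generated, then so is $L$.
\end{proposition}

\begin{proof}
Put $R=H^*(E)$. A submodule of a finitely generated unstable module is finitely
generated \cite[Theorem~1.8.1]{Sch}, so $L\cap f^*(M)$ is a finitely generated
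$\A_p$-module. Let $L'\subset L$ be the subalgebra generated over $\A_p$ by the
classes of $L$ of degree at most $m$. It is a finitely generated Hopf
subalgebra, and for $m$ large we have
$$
L\cap f^*(M)\subset L'\qquad\text{and}\qquad i^*(L')=i^*(L).
$$
We claim that $L'=L$. If not, choose $x\in L\setminus L'$ of lowest degree.
After subtracting an element of $L'$ we may assume that $i^*x=0$, so that
$x\in I^+R$ by Proposition~\ref{smith}. Let $q\colon R\to R\quot L'$ be the
projection.

First, $q(x)\neq0$. Indeed, $L$ is a direct summand of $R$ as an $L$-module by
Lemma~\ref{hopf}, so $L\cap(L')^+R=(L')^+L$. By minimality, the elements of
$(L')^+L$ of degree $|x|$ lie in $L'$.

Minimality also shows that $q(x)$ is primitive. It lies in the ideal generated
by $q(I)^+$, hence in $q(I)$ by Lemma~\ref{hopf}. Applying (P) to $q(I)$, we
find $y\in f^*(M)$ with $q(y)=q(x)$. Now $y$ is primitive and lies in
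$x+(L')^+R\subset L^+R$, so $y\in L$ by Lemma~\ref{hopf} again. But then
$y\in L\cap f^*(M)\subset L'$, and $q(x)=q(y)=0$. This is a contradiction.
\end{proof}

\section{The structure of $H$-spaces with finitely generated cohomology}

We first climb the tower of connected covers to obtain the criterion announced
in the introduction.

\begin{theorem}\label{criterion}
Let $X$ be a connected $H$-space with $H^*(X)$ of finite type. Then $H^*(X)$ is
finitely generated as an algebra over $\A_p$ if and only if, for some $m$, the
map $X\cov{m}\to X$ is zero in reduced mod $p$ cohomology.
\end{theorem}

\begin{proof}
Generators of degree at most $m$ vanish on $X\cov{m}$, which proves one
implication.

Conversely, suppose that $X\cov{m}\to X$ is zero in reduced cohomology. By (H2)
its $p$-completion is an isomorphism on $\pi_k$ for $k\geq m+2$, so
$\hat X\cov{m+1}\to\hat X$ factors through it. Replacing $m$ by $m+1$, we may
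thus assume that $X$ is $p$-complete. By (H1) and (H2), each $E=X\cov{n-1}$
then satisfies the hypotheses of Section~\ref{killing}.

Let $L_n$ be the image of $H^*(X)$ in $H^*(X\cov{n})$. It is a Hopf subalgebra
closed under $\A_p$, and $L_n=i^*(L_{n-1})$. Since $L_m=\F_p$,
Proposition~\ref{lift} shows successively that $L_{m-1},\dots,L_0=H^*(X)$ are
finitely generated.
\end{proof}

\begin{corollary}\label{descent}
Let $X\to X'$ be a map of connected $H$-spaces which is an isomorphism on
$\pi_k$ for all large $k$. If $H^*(X)$ is finitely generated and $H^*(X')$ is
of finite type, then $H^*(X')$ is finitely generated.
\end{corollary}

\begin{proof}
For $m$ large, $X'\cov{m}\simeq X\cov{m}$, and the map $X'\cov{m}\to X'$
factors through $X\cov{m}\to X$. Apply Theorem~\ref{criterion}.
\end{proof}

It remains to descend Bousfield's tower.

\begin{theorem}\label{main}
Let $X$ be a connected $H$-space such that $H^*(X)$ is generated, as an algebra
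over $\A_p$, by finitely many classes of degree at most $d$. Then there is an
$H$-fibration
$$
F\longrightarrow X\longrightarrow Y
$$
in which $Y$ is an $H$-space with finite mod $p$ cohomology and $F$ is a
$p$-torsion $H$-Postnikov piece. Each group $\pi_kF$ is a finite direct sum of
cyclic groups $\Z/p^r$ and Pr\"ufer groups $\Z_{p^\infty}$, and it vanishes
unless $1\leq k\leq d$.
\end{theorem}

\begin{proof}
We take $Y=P_BX$ and let $F$ be the homotopy fiber of the nullification map. By
Proposition~\ref{null}, $X$ is $\Sigma^dB$-null. It is therefore enough to
prove, by induction on $n$, that the conclusion holds with $n$ in place of $d$
for every connected $\Sigma^nB$-null $H$-space $X$ with finitely generated
cohomology.

If $n=0$, then $Y\simeq X$, and $H^*(X)$ is finite by
Proposition~\ref{degree}(3).

Let $n\geq1$ and put $X'=P_{\Sigma^{n-1}B}X$. Theorem~\ref{bousfield} gives an
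$H$-fibration
$$
K(G,n)\longrightarrow X\longrightarrow X'
$$
with $G$ an abelian $p$-torsion group. Since $X'$ is $\Sigma^{n-1}B$-null,
$$
\Hom(\Z/p,G)\cong\pi_0\map_*(\Sigma^{n-1}B,K(G,n))\cong\pi_{n-1}\map_*(B,X).
$$
The left hand side is killed by $p$, so it is finite by
Proposition~\ref{degree}(2). Hence $G$ embeds in $(\Z_{p^\infty})^s$ for some
finite $s$, namely in the injective hull of its socle. Its Pontryagin dual is
then a quotient of $\Z_p^s$, and so $G$ is a finite direct sum of groups
$\Z/p^r$ and $\Z_{p^\infty}$.

In particular $H^*(K(G,n))$ is of finite type, and so is $H^*(X')$ by (H1).
By Corollary~\ref{descent}, $H^*(X')$ is finitely generated, and the induction
hypothesis applies to $X'$. Thus $Y\simeq P_BX'$ has finite cohomology, and the
fiber $F'$ of $X'\to Y$ has homotopy groups of the required form, concentrated
in degrees from $1$ to $n-1$. Finally, the fibration $K(G,n)\to F\to F'$ shows
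that $\pi_nF\cong G$ and that $\pi_kF\cong\pi_kF'$ for $k\neq n$.
\end{proof}

The bound on the homotopy groups of $F$ cannot be lowered: for $X=K(\Z/p,d)$
the space $Y$ is contractible and $F\simeq X$.

\begin{thebibliography}{99}

\bibitem{B}
A.~K. Bousfield, \emph{Localization and periodicity in unstable homotopy
theory}, J. Amer. Math. Soc. \textbf{7} (1994), 831--873.

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BC}
C.~Broto and J.~A. Crespo, \emph{$H$-spaces with noetherian mod two cohomology
algebra}, Topology \textbf{38} (1999), 353--386.

\bibitem{BCS}
C.~Broto, J.~A. Crespo, and L.~Saumell, \emph{Non-simply connected $H$-spaces
with finiteness conditions}, Math. Proc. Cambridge Philos. Soc. \textbf{130}
(2001), 475--488.

\bibitem{Ca}
H.~Cartan, \emph{Alg\`ebres d'Eilenberg-MacLane et homotopie}, S\'eminaire
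Henri Cartan, 1954/55.

\bibitem{CCS}
N.~Castellana, J.~A. Crespo, and J.~Scherer, \emph{Deconstructing Hopf spaces},
Invent. Math. \textbf{167} (2007), 1--18; arXiv:math/0404031.

\bibitem{CCS2}
N.~Castellana, J.~A. Crespo, and J.~Scherer, \emph{On the cohomology of highly
connected covers of finite Hopf spaces}, Adv. Math. \textbf{215} (2007),
250--262; arXiv:math/0607201.

\bibitem{Cr}
J.~A. Crespo, \emph{Structure of mod $p$ $H$-spaces with finiteness
conditions}, in Cohomological methods in homotopy theory, Progr. Math. 196,
Birkh\"auser, 2001.

\bibitem{DF}
E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization},
Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Dw}
W.~G. Dwyer, \emph{Strong convergence of the Eilenberg-Moore spectral
sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem{Ga}
T.~Ganea, \emph{A generalization of the homology and homotopy suspension},
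Comment. Math. Helv. \textbf{39} (1965), 295--322.

\bibitem{Ku}
N.~J. Kuhn, \emph{On topologically realizing modules over the Steenrod
algebra}, Ann. of Math. \textbf{141} (1995), 321--347.

\bibitem{La}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant
d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75}
(1992), 135--244.

\bibitem{Le}
I.~Levy, \emph{The spectral Sullivan conjecture}, arXiv:2510.00262.

\bibitem{McG}
C.~A. McGibbon, \emph{Infinite loop spaces and Neisendorfer localization},
Proc. Amer. Math. Soc. \textbf{125} (1997), 309--313.

\bibitem{Mi}
H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces},
Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem{MM}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras},
Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Sch}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's
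fixed point set conjecture}, University of Chicago Press, 1994.

\bibitem{Se}
J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg-MacLane},
Comment. Math. Helv. \textbf{27} (1953), 198--232.

\bibitem{Sm1}
L.~Smith, \emph{The cohomology of stable two stage Postnikov systems},
Illinois J. Math. \textbf{11} (1967), 310--329.

\bibitem{Sm2}
L.~Smith, \emph{Lectures on the Eilenberg-Moore spectral sequence},
Lecture Notes in Math. 134, Springer, 1970.

\end{thebibliography}

\end{document}
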